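# Dynamic Effective Connectivity Is Identifiable under Unknown Hemodynamics, Noise and Slow Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Effective connectivity concerns directed influences between neuronal populations. Functional MRI records these populations only through unknown regional hemodynamic filters, in noise, and on a much slower time scale. For a static Gaussian vector autoregression (VAR), such a recording can be compatible with every directed network. We prove that time variation removes this ambiguity. We consider a neuronal VAR with a static baseline and rank-one components activated by hidden Ising chains. It is observed every $m$ steps through unknown rational filters, in arbitrary stationary Gaussian noise. Under a regularity condition that holds for almost all parameters, the law of the recording determines $m$, the number of components and the activation chains, among all models with no more switching variables per scan. It also determines the Granger network of every regime under any one of three conditions on the baseline, two of which allow static edges and feedback loops. For a generic baseline, a single switching component identifies all coefficients and all hemodynamic filters, up to regional units, a common delay and a sign alternation. We deduce posterior consistency for the networks.

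***Keywords:*** fMRI, Granger causality, hemodynamic response, identifiability, temporal Ising model, tensor factorization

## 1 Introduction

Studies of effective connectivity ask which brain regions drive which others, and how these influences change during cognition. Dynamic causal models describe the changes through bilinear modulation by known experimental inputs (Friston et al., 2003). When the changes are not prescribed by the experiment, they must be treated as latent. Zhang et al. (2021) proposed a parsimonious model for this case. Its VAR coefficients are sums of rank-one tensors, each switched on and off by a hidden Ising chain, and it yields a Granger network at every time point.

The interpretation of these networks rests on an unresolved question. The model is fitted to the blood-oxygen-level-dependent (BOLD) signal, whereas the networks of interest are neuronal. David et al. (2008) showed experimentally that regional differences in hemodynamics can lead a Granger analysis to the wrong driver. Downsampling and noise cause further distortions (Seth et al., 2013; Barnett and Seth, 2017). From a state-space analysis of static models, Solo (2016) concluded that Granger analysis of fMRI cannot reveal neuronal driving relationships.

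Existing identifiability results address parts of the problem. Huang et al. (2019) showed that time-varying coefficients can identify a causal graph when the variables are observed directly. Gong et al. (2015) and Tank et al. (2019) treat subsampled static VARs with non-Gaussian innovations, without measurement filters or noise. The results of Balsells-Rodas et al. (2024, 2026) on switching systems, and of Wang and Qiao (2026) on latent diffusions, use memoryless observation maps. Fales et al. (2026) identify a dynamic causal model with known inputs and a known hemodynamic response. Closest in aim, Bae et al. (2026) obtain identifiability from indirect measurements by assuming that the neuronal trajectory can be reconstructed with vanishing error.

In this paper, we prove that dynamic neuronal networks are identifiable when the filters, the noise law, the sampling ratio and the switching history are all unknown. To our knowledge, this is the first such result. The filters need not be minimum phase, and the noise may be correlated across regions and times. The scans may be arbitrarily slow relative to the neuronal step, so the neuronal trajectory need not be recoverable. As in Kruskal's (1977) uniqueness theorem for tensors, regularity is required only of the true model, and the competing model is limited in size.

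The idea is that a brief activation probes the system at the neuronal time scale. It changes the conditional covariance of the recording by a matrix of rank two. We show that these changes can be extracted from the law of the recording, and that the Ising dependence orders them in time, even within a single scan. Their interactions then reveal the neuronal transfer functions. The proof uses the classical identifiability of univariate normal scale mixtures (Teicher, 1961), and a counting argument in the spirit of the Garden of Eden theorem (Moore, 1962).

Section 2 gives the model and the main theorem. Sections 3 and 4 recover the latent Ising process and the tensor components. Section 5 treats posterior inference, and Section 6 discusses limitations. All proofs are in the Supplementary Material below.

## 2 Time-Varying Tensor VAR Model with Indirect Observations

### 2.1 Neuronal dynamics and measurement

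Let $x_t\in\mathbb R^N$, $t\in\mathbb Z$, be the neuronal activity of $N\ge2$ regions, and let $z$ be the lag operator. For each *regime* $r\in\{0,1\}^H$, where $H\ge1$, define $A_r$ as follows, and assume
$$
x_t=A_{\gamma_t}(z)x_t+\epsilon_t,\qquad A_r(z)=B(z)+\sum_{h=1}^H r_h\,u_hv_h(z)^\top. \tag{1}
$$
Here $u_h\in\mathbb R^N$. The *baseline* matrix $B(z)$ and the vectors $v_h(z)$ are real polynomials of degree at most $P$ without constant term. The innovations are independent $\mathcal N(0,I)$; a diagonal covariance reduces to this case by rescaling. We assume stability: products of $k$ companion matrices of the $A_r$ decay exponentially in $k$, uniformly over the regimes.

The activations $(\gamma_{h,t})_t$ are stationary binary Markov chains, independent of each other and of $\epsilon$. Their transition probabilities $Q^h_{ab}$ are positive, and so are their Ising couplings
$$\kappa_h=\log\frac{Q^h_{00}Q^h_{11}}{Q^h_{01}Q^h_{10}}.$$
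The model of Zhang et al. (2021) has $B=0$, $u_h=\alpha_{1,h}$ and $v_h(z)=\alpha_{2,h}\sum_p\alpha_{3,h,p}z^p$, where the $\alpha$'s are the tensor margins.

We observe only
$$
y_n=\big(F(z)x\big)_{mn}+\eta_n,\qquad F=\operatorname{diag}(f_1,\dots,f_N),\qquad n\in\mathbb Z. \tag{2}
$$
The integer $m\ge1$ is the number of neuronal steps per scan. Each $f_i$ is a nonzero real rational function without poles in $|z|\le1$. This includes every finite impulse response. The noise $\eta$ is any centered stationary Gaussian process independent of $(\gamma,\epsilon)$, possibly zero. A *model* $\vartheta$ is a choice of all these quantities.

The *Granger network* $\mathcal G_r$ has an edge $i\to j$, for $i\ne j$, when $(A_r)_{ji}\not\equiv0$. Two operations leave the law of $y$ unchanged:

- A *relabeling* permutes the components or exchanges the two states of a component. An exchange replaces $(B,u_h)$ by $(B+u_hv_h^\top,-u_h)$.
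- For even $m$, a *sign alternation* replaces $z$ by $-z$ in $B$, $F$ and all $v_h$. It does not affect the networks.

Without switching, the network is not identifiable. Suppose $y$ is Gaussian with spectral density bounded below by a positive multiple of $I$. Take any stable static VAR, set $F=\varepsilon I$ with $\varepsilon$ small, and assign the remaining spectral density to the noise. This reproduces the law of $y$.

### 2.2 Regular models

A *history* $\gamma$ assigns 0 or 1 to each *coordinate* $\alpha=(h,t)$. Given the history, $y$ is Gaussian with an infinite covariance matrix $C(\gamma)$. Let $C_n(\gamma)$ be its block on scans $-n,\dots,n$. Let $I_n$ be the set of $2nmH$ coordinates with $-mn<t\le mn$. Let $\Delta_n(\gamma,\tilde\gamma)$ count the coordinates in $I_n$ at which two histories differ.

For a rational matrix $X$, write $X^*(z)=X(1/z)^\top$, and let $X[j]$ be the coefficient of $z^j$ in its expansion on the unit circle. Put
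$$
L=I-B,\qquad G=L^{-1},\qquad g_h=v_h^\top G,\qquad M_{kh}=g_ku_h,
$$
$$
R_{kh}=g_kg_h^*,\qquad \nu_h=R_{hh}[0],\qquad J_{kh}=R_{kh}+\tfrac12\nu_hM_{kh}.
$$
Thus $M_{kh}$ transfers the output of component $h$ to the input of component $k$, and $R_{kh}$ is the cross-spectrum of their inputs at baseline.

We call a model *regular* if the following hold.

**(R1)** For some $K$ and all $n,\gamma,\tilde\gamma$, we have $\Delta_n(\gamma,\tilde\gamma)\le K\{1+\operatorname{rank}(C_n(\gamma)-C_n(\tilde\gamma))\}$.

**(R2)** Suppose $\gamma$ differs from an $m$-periodic history in finitely many coordinates, and $\tilde\gamma$ differs from $\gamma$ in $k<\infty$ coordinates. Then $\operatorname{rank}(C(\gamma)-C(\tilde\gamma))\ge2\min(k,2)$.

**(R3)** For each $h$, either $M_{hh}[1]\ne0$ or $J_{hh}[1]J_{hh}[2]\ne0$. Moreover, joining $h$ to $k$ whenever $M_{kh}\not\equiv0$ or $R_{kh}\not\equiv0$ gives a connected graph on the components.

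The first two conditions say that the effects of different switches do not cancel. The third says that each component has some memory and that the components do not split into unrelated groups. None involves the noise or the transition probabilities.

One further notion is needed. Let $\delta=\det L$ and $\tilde\delta=z^{NP}\delta^*$. For a component $h$, form the polynomial vectors
$$p=\delta Gu_h,\qquad q=\tilde\delta\,\delta\,Gg_h^*.$$
We call the component *revealing* if both of the following hold:

- The $NP$ polynomials $z^jp_i$, for $0\le j<P$ and $1\le i\le N$, are linearly independent over $\mathbb R$.
- Each $p_i$ has degree $(N-1)P$, and $q_i$ has no root in common with $\tilde\delta p_i$.

These conditions are generic, and regularity is generic also in sparse networks. A *pattern* specifies which coefficients of $B$, $u_h$ and $v_h$, or which entries of the tensor margins, may be nonzero. The *targets* of $h$ are the regions allowed in $u_h$, and its *sources* are those allowed in $v_h$. An *edge of $h$* joins a source to a different target. Consider patterns such that:

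**(P1)** Each component has an edge, and any two components have edges with four distinct endpoints.

**(P2)** Each component has a target that is also a source at lag one, or an edge $i\to j$ for which $B_{ii}$ may have a lag-one term.

**(P3)** The components are connected under the following relation: a source or target of $h$ leads to a source of $k$ along allowed baseline edges, possibly by a path of length zero.

**Proposition 1.** *Let the filters have free coefficients, with fixed degree bounds, and let the bound for the numerators be at least $2m-1$.*

1. *In a pattern satisfying (P1)–(P3), Lebesgue-almost every stable parameter is regular.*
2. *If $B$ and the margins of a component are unrestricted, that component is revealing for almost every parameter.*

The requirement on the filters is that they may last for two scans. Unrestricted margins satisfy (P1)–(P3) whenever $N\ge4$, for all $H$ and $m$.

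### 2.3 Identifiability of the Granger networks

Primes denote the quantities of a second model on the same regions.

**Theorem 1.** *Let $\vartheta$ be regular. Let $\vartheta'$ be any model with $m'H'\le mH$ that gives $y$ the same law. Then $m'=m$ and $H'=H$, and after a relabeling the activation chains have the same transition matrices. Moreover,*
$$\mathcal G'_r=\mathcal G_r\quad\text{for every regime } r$$
*under any one of the following conditions.*

**(a)** *Both baselines are diagonal, and every component of either model is active with probability below $1/2$. Alternatively, $B=B'=0$ and $\det(I-A_r)\not\equiv1$ for all $r\ne0$.*

**(b)** *The $u_h$ span $\mathbb R^N$, and the $v_h$ span $\mathbb R(z)^N$ over the rational functions.*

**(c)** *Some component of $\vartheta$ is revealing, and $P'\le P$.*

*More is true under (b) and (c), after a possible sign alternation. Under (b), for some invertible diagonal rational matrix $D$ and some $W=\operatorname{diag}(\pm z^{k_i})$,*
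$$I-A'_r=W(I-A_r)D^{-1},\qquad F'=FD^{-1}.$$
*Under (c), for some constant invertible diagonal matrix $\Lambda$ and some integer $d$,*
$$A'_r=\Lambda A_r\Lambda^{-1},\qquad F'=z^{-d}F\Lambda^{-1}.$$

Case (a) covers almost every stable parameter of the model of Zhang et al. (2021), observed through filters as in Proposition 1, when $N\ge4$. Indeed, the determinant condition holds whenever the lag-one coefficient of $A_r$ has nonzero trace.

Case (b) allows a sparse baseline with feedback loops and places no bound on the competitor's lag order. It applies, for example, when each region has its own generic switching input.

Case (c) applies already with $H=1$. One fluctuating component then determines the whole static network and the relative hemodynamic latencies.

Some condition on the baseline is necessary. If two regions are linked only to each other and no component touches them, the static example of Section 2.1 applies to that pair.

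## 3 Recovering the Latent Ising Process

The law of $y$ is a mixture over uncountably many covariance matrices. Multivariate Gaussian mixtures of this kind need not be identifiable. Here, however, the past influences the recording through a finite-dimensional state. Linear combinations that cancel this state have variances that take a given value with positive probability, and such atoms are identifiable. This leads to the first step, which needs no regularity.

**Proposition 2.** *If two models give $y$ the same law, then the sets $\{C(\gamma)\}$ and $\{C'(\gamma')\}$, taken over all histories, are equal.*

The elements of this set are unlabeled. Differences of rank two single out the coordinates, and the probabilities of histories show which coordinates are consecutive.

**Proposition 3.** *Let $\vartheta$ be regular, and let $\vartheta'$ give the same law with $m'H'\le mH$. Then $m'=m$ and $H'=H$. After a relabeling, the transition matrices agree, and there are integers $d_h$ such that*
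$$C'(\gamma')=C(\gamma)\quad\text{whenever}\quad\gamma'_{h,t+d_h}=\gamma_{h,t}\ \text{ for all }h,t.$$

## 4 Recovering the Tensor Components

We can now compare the two models one activation at a time. Activations at the $m$ positions within a scan sample different lags of the same impulse response, and together they sample all of them. This undoes the aliasing. Pairs of activations give the transfer functions between components, in which no filter appears.

**Proposition 4.** *In the setting of Proposition 3, after a possible sign alternation and a reciprocal rescaling of each pair $(u'_h,v'_h)$, we have for all $h,k$*
$$z^{d_h}F'G'u'_h=FGu_h, \tag{3}$$
$$z^{d_h}F'G'\big(g_h'^*+\tfrac12\nu'_hu'_h\big)=FG\big(g_h^*+\tfrac12\nu_hu_h\big), \tag{4}$$
$$M'_{kh}=z^{d_k-d_h}M_{kh}. \tag{5}$$

Neither the noise nor the sampling ratio appears in these identities. Section S4 derives Theorem 1 from them.

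## 5 Posterior Inference

Suppose we observe $y_1,\dots,y_T$. By *the networks* we mean the family $(\mathcal G_r)_r$ up to relabeling.

**Theorem 2.**

1. *Let $\Pi$ be a prior on regular models with ergodic noise, possibly with varying $m$, $H$ and pattern. Suppose every ordered pair of these models satisfies (a), (b) or (c). For $\Pi$-almost every true model, the posterior probability of the true $m$, $H$ and networks tends to one almost surely.*
2. *Fix $m$, $H$, $P$ and bounds on the degrees of the filters. Let $\Theta$ be a compact set of admissible values of all parameters except the noise law. There is an estimator of the networks that is correct with probability tending to one whenever the true $\vartheta\in\Theta$ is regular, every pair $(\vartheta,\vartheta')$ with $\vartheta'\in\Theta$ satisfies (a), (b) or (c), and the noise autocovariances are absolutely summable.*

By Proposition 1, regularity holds almost surely under priors with densities on the stable part of each pattern considered there. Part 2 holds at every true parameter that meets its conditions, and its estimator needs no model for the noise.

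## 6 Discussion

Time variation is often regarded as an additional obstacle to connectivity analysis. In model (1)–(2) it is what makes the neuronal network identifiable. Both features introduced by Zhang et al. (2021) play a role: the rank-one components make individual switches recognizable, and the Ising dependence restores their order in time.

The results assume linear hemodynamics, Gaussian measurement noise and independent neuronal innovations. They concern the network of each regime and the law of the switching. They do not assert that the realized history can be recovered without error. The identifying information includes brief activations, which may be rare, and we give neither a sample-size bound nor an efficient algorithm. Determining how long a recording must be is the natural next problem.

# Supplementary Material

## S1 Proof of Proposition 2

Stack $x_t,\dots,x_{t-P+1}$ and the states of the filters into $X_t\in\mathbb R^s$. Then
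$$X_t=\Phi_{\gamma_t}X_{t-1}+\Psi\epsilon_t,\qquad y_n=\Xi X_{mn}+\eta_n,$$
and products of the $\Phi_r$ decay exponentially. Give the histories their compact product topology, and let $\sigma$ shift a history by one scan. A *test vector* is a finitely supported sequence $\xi=(\xi_n)$ in $\mathbb R^N$. We use three facts.

**(F1)** The entries of $C(\gamma)$ are uniformly bounded and continuous in $\gamma$. The matrix $C(\sigma\gamma)$ is $C(\gamma)$ shifted by one scan.

**(F2)** On scans $n_0,\dots,n_1$, and given $\gamma$, the recording is $\mathcal OX_{mn_0}$ plus an independent term. Both $\mathcal O$ and the covariance of that term depend only on $\gamma_t$ for $mn_0<t\le mn_1$. For two histories agreeing at those times, the covariance blocks therefore differ by a matrix $\mathcal O\Gamma\mathcal O^\top$. This difference has rank at most $s$ and vanishes on $\ker\mathcal O^\top$.

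**(F3)** Flipping one coordinate changes $C$ by rank at most two. Indeed, flipping $(h,t)$ adds to $y$ a deterministic sequence times the scalar variable $(v_h(z)^\top x)_t$.

**Lemma S1.** *Suppose two models give $y$ the same law. Let $\mathcal Q$ be a quadratic form on a finite-dimensional space $V$ of test vectors. Then $\mathbb P\{C(\gamma)|_V=\mathcal Q\}=\mathbb P'\{C'(\gamma')|_V=\mathcal Q\}$.*

*Proof.* For real $\lambda$,
$$\mathbb Ee^{i\lambda\xi^\top y}=\mathbb Ee^{-\lambda^2\xi^\top C(\gamma)\xi/2}.$$
By uniqueness of Laplace transforms, $\mathbb P\{\xi^\top C(\gamma)\xi=\mathcal Q(\xi)\}$ is the same in both models. Average over a standard Gaussian $\xi\in V$. A nonzero quadratic form vanishes only on a null set, so Fubini's theorem gives the claim. ∎

Call $\gamma$ and $\gamma'$ *partners* if $C(\gamma)=C'(\gamma')$. By compactness and (F1), the histories that have a partner form a closed set. It suffices to show that this set is dense.

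Among finite words of regimes covering a whole number of scans, choose a word $\omega$ for which $\mathcal O$ has maximal rank. Extending $\omega$ to the right adds rows to $\mathcal O$, so it cannot change the row space. Let $\gamma$ contain $\omega$ immediately after time $-mn$ for infinitely many $n>0$. Such histories are dense.

For each such $n$, let $V_n$ consist of the test vectors on scans $\ge-n$ for which $X_{-mn}$ has coefficient zero in $\xi^\top y$ under $\gamma$. Restrict $V_n$ to scans at most $n_1$. By (F2), the random covariance equals $C(\gamma)$ on this subspace with positive probability. By Lemma S1, some history of the second model also has this covariance on the subspace. Letting $n_1\to\infty$ and using compactness gives $\gamma'_n$ with
$$C'(\gamma'_n)|_{V_n}=C(\gamma)|_{V_n}.$$
Let $\gamma'$ be a limit point of the $\gamma'_n$.

Fix a test vector $\xi$. The coefficient of $X_{-mn}$ in $\xi^\top y$ tends to zero by stability. By the choice of $\omega$, the same coefficient is produced by a test vector $\zeta_n$ supported on the scans of that copy of $\omega$, with $\|\zeta_n\|_1\to0$. Then $\xi-\zeta_n\in V_n$, and (F1) gives $\xi^\top C'(\gamma')\xi=\xi^\top C(\gamma)\xi$. Thus $\gamma'$ is a partner of $\gamma$. The reverse inclusion follows by symmetry. ∎

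## S2 Proof of Proposition 3

Identify a finite set of coordinates with its indicator history. Write $\oplus$ for addition modulo two and $\triangle$ for symmetric difference.

**Step 1: a nonexpansive map.** Let $\gamma$ be a partner of the zero history of $\vartheta'$. Then $C(\sigma\gamma)=C(\gamma)$. By (R1), $\gamma$ and $\sigma\gamma$ differ in finitely many coordinates. Hence $\sigma^j\gamma$ converges to an $m$-periodic partner $\gamma^0$ of the zero history.

For a finite set $S$ of coordinates of $\vartheta'$, the matrix $C'(S)-C'(\emptyset)$ has finite rank by (F3). By (R1) and (R2), $S$ therefore has a unique partner, of the form $\gamma^0\oplus\psi S$ with $\psi S$ finite. The map $\psi$ commutes with $\sigma$ and fixes $\emptyset$. By (F3) and (R2), changing one coordinate of $S$ changes at most one coordinate of $\psi S$. Thus
$$|\psi S\triangle\psi U|\le|S\triangle U|. \tag{S1}$$

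**Step 2: distances shrink by at most a constant.** Take finite sets $S,U$ and $n$ so large that $S,U\subset I'_n$. The complement of the history $\gamma^0\oplus\psi S$ has a partner $\gamma'$. Let $Z$ be the set of coordinates in $I'_n$ where $\gamma'=1$.

By (F2), $C'_n(Z)-C'_n(\gamma')$ has rank at most $s'$. Put $K_1=K(1+s')$. Then (R1) and (S1) give
$$|I_n|-K_1\le|\psi S\triangle\psi Z|\le|S\triangle Z|\le|I'_n|.$$
Letting $n\to\infty$ shows that $m'H'=mH$, so $|I'_n|=|I_n|$. It follows that $Z$ is within distance $K_1$ of $I'_n\setminus S$. Hence $|U\triangle Z|\le|I_n|-|S\triangle U|+K_1$, and
$$|\psi S\triangle\psi U|\ge|\psi S\triangle\psi Z|-|U\triangle Z|\ge|S\triangle U|-2K_1. \tag{S2}$$

**Step 3: the map permutes coordinates.** Fix $S$ and $k$. We claim that, for all large $\ell$,
$$\psi\Big(\bigcup_{j=1}^k\sigma^{j\ell}S\Big)=\bigcup_{j=1}^k\sigma^{j\ell}\psi S. \tag{S3}$$
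Otherwise the two sides disagree at some coordinate for infinitely many $\ell$. Shift that coordinate into $I_1$. Along a subsequence it is then fixed, and the shifted argument of $\psi$ converges to a set $S_\infty$ that is a translate of $S$ or empty. The shifted right side converges to $\psi S_\infty$. So does the shifted left side, by continuity and uniqueness of the partner of $S_\infty$. This is a contradiction.

Apply (S2) to the unions in (S3) formed from $S$ and from $U$. We obtain $k|\psi S\triangle\psi U|\ge k|S\triangle U|-2K_1$ for every $k$. Thus $\psi$ is an isometry.

Write $\psi\{\alpha\}=\{\tau\alpha\}$. The map $\tau$ is injective. Since $\alpha\in S$ exactly when $|S\triangle\{\alpha\}|<|S|$, we have $\psi S=\tau(S)$. As $\tau$ commutes with $\sigma$, it maps the $m'H'$ shift orbits of coordinates injectively into the $mH$ shift orbits. It is therefore a bijection. By continuity,
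$$C'(\gamma')=C(\phi\gamma')\quad\text{for all }\gamma',\qquad\text{where }\phi\gamma'=\gamma^0\oplus\tau\gamma'.$$
The sets $\tau(I'_n)$ and $I_n$ differ in boundedly many coordinates. Hence $\vartheta'$ also satisfies (R1).

**Step 4: the map preserves the Ising structure.** Let $\pi_n(\gamma)$ be the probability that the history agrees with $\gamma$ on $I_n$, and define $\pi'_n$ likewise. Apply Lemma S1 to the subspace $\ker\mathcal O'^\top$ for $\gamma'$ on scans $-n,\dots,n$.

A quadratic form that vanishes on a subspace of codimension at most $s'$ has rank at most $2s'$. So (F2) and (R1) give
$$\pi'_n(\gamma')\le\mathbb P\{\Delta_n(\gamma,\phi\gamma')\le K(1+2s')\}\le n^{O(1)}\pi_n(\phi\gamma').$$
For the last inequality, the ball contains polynomially many words, and each flip changes a probability by a bounded factor. Exchanging the two models gives, uniformly in $\gamma'$,
$$\log\pi'_n(\gamma')-\log\pi_n(\phi\gamma')=O(\log n). \tag{S4}$$

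In the spins $2\gamma_\alpha-1$, the function $\log\pi_n$ is a quadratic polynomial up to a bounded error. On the line $\{h\}\times\mathbb Z$, its linear coefficient is $\frac12\log(Q^h_{11}/Q^h_{00})$, and its coefficient on consecutive pairs is $\kappa_h/4$. There are no other interactions. The map $\phi$ is a signed permutation of the spins that commutes with $\sigma$.

If a nonconstant coefficient differed between the two terms of (S4), it would differ in order $n$ places. By Parseval's identity, the difference would have mean square at least of order $n$ under uniform spins. This contradicts (S4), so all nonconstant coefficients agree.

Consequently $\tau$ is an isomorphism of the nearest-neighbor graphs. This gives $H'=H$, and then $m'=m$. On each line $\tau$ is a translation, because it commutes with $\sigma$. Since all couplings are positive, $\gamma^0$ is constant on each line, and a relabeling of $\vartheta'$ makes it zero.

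Finally, $Q^h_{11}/Q^h_{00}$ and $\kappa_h=\operatorname{logit}Q^h_{00}+\operatorname{logit}Q^h_{11}$ agree in the two models. They determine $Q^h$, because the second expression is strictly increasing in $Q^h_{00}$ when the ratio is fixed. ∎

## S3 Proof of Proposition 4

For $\alpha=(h,t)$, let $w_\alpha=(g_h(z)\epsilon)_t$. This is the input to component $h$ at time $t$ under the zero history. Define linear forms in the test vector $\xi$ by
$$a_\alpha=\sum_n\xi_n^\top(FGu_h)[mn-t],\qquad b_\alpha=\sum_n\xi_n^\top\big(FG(g_h^*+\tfrac12\nu_hu_h)\big)[mn-t].$$
Under the zero history, $b_\alpha=\operatorname{Cov}(\xi^\top y,w_\alpha)+\frac12\nu_ha_\alpha$.

Switching on $\alpha$ adds $a_\alpha w_\alpha$ to $\xi^\top y$. Now also switch on a different coordinate $\beta=(k,t+j)$ with $j\ge0$. This adds a further term $a_\beta(w_\beta+\mu w_\alpha)$, where $\mu=M_{kh}[j]$. We have $\operatorname{Cov}(w_\beta,w_\alpha)=R_{kh}[j]$. Writing $\mathcal V(S)=\xi^\top(C(S)-C(\emptyset))\xi$ and expanding the variances gives
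$$\mathcal V(\alpha)=2a_\alpha b_\alpha, \tag{S5}$$
$$\mathcal V(\alpha,\beta)-\mathcal V(\alpha)-\mathcal V(\beta)=2a_\beta\big\{\mu b_\alpha+J_{kh}[j](a_\alpha+\mu a_\beta)\big\}. \tag{S6}$$
By (R2), $\mathcal V(\alpha,\beta)$ has rank at least four. Hence $a_\alpha,b_\alpha,a_\beta,b_\beta$ are linearly independent.

Index the forms of $\vartheta'$ so that $a'_{(h,t)}$ and $b'_{(h,t)}$ belong to its coordinate $(h,t+d_h)$. By Proposition 3, the left sides of (S5) and (S6) are the same in both models. From (S5) and unique factorization, $a'_\beta$ is proportional to $a_\beta$ or to $b_\beta$.

Take $\beta=(h,t)$ and $\alpha=(h,t-1)$. Then (S6) is nonzero by (R3). It is divisible by $a'_\beta$, by the same formula in the second model. It is not divisible by $b_\beta$, being a polynomial in the other three forms. Therefore
$$a'_\beta=\chi_\beta a_\beta,\qquad b'_\beta=b_\beta/\chi_\beta,$$
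where $\chi_{(h,t)}$ is nonzero and $m$-periodic in $t$.

In either model, the coefficients in (S6) are unchanged when both coordinates move by one neuronal step. Put $\varsigma_{(h,t)}=\chi_{(h,t+1)}/\chi_{(h,t)}$. Comparing the coefficients of $a_\beta b_\alpha$ and of $a_\alpha a_\beta$ gives
$$M_{kh}[j]\ne0\ \Rightarrow\ \varsigma_\alpha=\varsigma_\beta,\qquad J_{kh}[j]\ne0\ \Rightarrow\ \varsigma_\alpha\varsigma_\beta=1.$$
Either alternative in the first part of (R3) now makes $\varsigma_{(h,t)}$ constant in $t$. By periodicity its $m$th power is one, so it equals $\pm1$.

If $M_{kh}$ or $M_{hk}$ is nonzero, the signs of $h$ and $k$ agree. If both vanish and $R_{kh}\not\equiv0$, then some $J_{kh}[j]$ or $J_{hk}[j]$ with $j\ge0$ is nonzero, and the signs again agree. By connectedness there is one common sign.

If this sign is negative, then $m$ is even, and a sign alternation makes it positive. Rescaling each pair $(u'_h,v'_h)$ then gives $\chi\equiv1$. As $t$ varies, $mn-t$ runs through all integers, so $a'=a$ and $b'=b$ give (3) and (4). The coefficient of $a_\beta b_\alpha$ gives (5). ∎

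## S4 Proof of Theorem 1

The assertions on $m$, $H$ and the chains are Proposition 3. Set
$$D=F'^{-1}F,\qquad W=L'DG,\qquad e_h=\tfrac12(\nu_h-\nu'_h).$$
By (R2), every $u_h$ is nonzero. Identities (3) and (4) become
$$Wu_h=z^{d_h}u'_h,\qquad z^{d_h}g_h'^*=W(g_h^*+e_hu_h). \tag{S7}$$

**Case (a).** We first check that the relabeling exchanged no states, so that $B'$ is still diagonal. Under the first condition this follows because the activation probabilities agree and are below $1/2$.

Under the second condition, let $r$ indicate the exchanged components, so that $A'_r=0$. With $M=(M_{kh})$,
$$\det(I-A_r)/\det L=\det(I-\operatorname{diag}(r)M).$$
By (5), this ratio is the same in both models. Hence $\det(I-A_r)\det L'=1$. Both factors are polynomials equal to one at zero, so $\det(I-A_r)\equiv1$ and $r=0$.

Thus $W$ is diagonal. Choose $i$ with $u_{h,i}\ne0$. By (S7), $z^{-d_h}W_{ii}$ is a nonzero constant. Let $z\to\infty$ in the $i$th entry of the second identity. Since $g_h^*$ and $g_h'^*$ tend to zero, $e_h=0$. Therefore $g'_h=z^{d_h}g_hW^*$, and
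$$u'_hv_h'^\top=W\,u_hv_h^\top\,(GW^*L').$$
The outer factors are diagonal, invertible and independent of $h$. So $A_r$ and $A'_r$ have the same off-diagonal zeros.

**Case (b).** By (5) and (S7), $g'_kWu_h=z^{d_k}g_ku_h$. Since the $u_h$ span,
$$g'_k=z^{d_k}g_kW^{-1}. \tag{S8}$$
Substituting in (S7) gives $Eg_h^*=e_hu_h$, where $E=(W^*W)^{-1}-I$ satisfies $E^*=E$. Hence
$$e_hM_{kh}=g_kEg_h^*=e_kM_{hk}^*.$$
The left side contains only positive powers of $z$, and the right side only negative powers. Both therefore vanish. The $g_k$ span, so for each $h$ some $M_{kh}$ is nonzero. Thus $e_h=0$ for all $h$, and then $E=0$.

We have shown $W^*W=I$. Consequently $u_k^\top u_h=z^{d_h-d_k}u_k'^\top u'_h$, and both inner products vanish when $d_h\ne d_k$. Group the $u_h$ by the value of $d_h$. By (S7), $W=\sum_dz^dW_d$ with constant matrices $W_d$ whose row spaces are mutually orthogonal, as are their column spaces.

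Now use $WL=L'D$ and $L(0)=L'(0)=I$. Let $d$ be the least order at zero of a diagonal entry of $D$, attained on the index set $\mathcal I$. The lowest-order coefficient $W_d$ is then diagonal with support $\mathcal I$. By orthogonality, all other coefficients vanish in the rows and columns of $\mathcal I$.

So $W$ splits into a diagonal block on $\mathcal I$ and a complementary block. The latter has the same properties with respect to the principal submatrices of $L$, $L'$ and $D$. By induction $W$ is diagonal with monomial entries. Since $W^*W=I$, these entries are $\pm z^{k_i}$.

Finally, $L'=WLD^{-1}$. Equations (S7) and (S8) give
$$u'_hv_h'^\top=Wu_hg_hW^{-1}L'=Wu_hv_h^\top D^{-1}.$$
Hence $I-A'_r=W(I-A_r)D^{-1}$ for all $r$.

**Case (c).** Pad the second model so that $P'=P$. Let $h$ be revealing, and define $p',q'$ from component $h$ of $\vartheta'$. By (3), every $p'_i$ is nonzero. Dividing the $i$th entry of (4) by that of (3) gives
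$$\frac{q_i}{\tilde\delta p_i}+\frac{\nu_h}2=\frac{q'_i}{\tilde\delta'p'_i}+\frac{\nu'_h}2.$$
The left fraction is reduced, so $\tilde\delta p_i$ divides $\tilde\delta'p'_i$. The first has degree $(2N-1)P$, and the second has at most that degree. Thus $\tilde\delta'p'=\tilde\delta\Lambda p$ for a constant invertible diagonal $\Lambda$.

The polynomials $z^jp_i$ form a basis of the polynomials of degree below $NP$. In particular the $p_i$ have no common root, so $\tilde\delta'$ divides $\tilde\delta$. Both are monic of degree $NP$, so they are equal. Therefore $G'u'_h=\Lambda Gu_h$, and evaluation at zero gives $u'_h=\Lambda u_h$. It follows that
$$(\Lambda^{-1}L'\Lambda-L)Gu_h=0.$$
The matrix in parentheses has degree at most $P$ and no constant term. Linear independence of the $z^jp_i$ forces it to vanish. Thus $B'=\Lambda B\Lambda^{-1}$.

Identity (3) for $h$ now gives $F'=z^{-d_h}F\Lambda^{-1}$. For any other component $k$, it gives $d_k=d_h$ and $u'_k=\Lambda u_k$. Identity (5) becomes $(v_k'^\top\Lambda-v_k^\top)Gu_h=0$, for every $k$. Linear independence gives $v_k'^\top=v_k^\top\Lambda^{-1}$. Hence $A'_r=\Lambda A_r\Lambda^{-1}$. ∎

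## S5 Proof of Proposition 1

**Part 1.** Normalize the filter denominators to equal one at zero. The stable parameters form an open set. This set is connected, because replacing $z$ by $\lambda z$ in $B$, the $v_h$ and the denominators preserves stability for $0\le\lambda\le1$. The entries of $C(\gamma)-C(\tilde\gamma)$ and the coefficients of $M$, $R$ and $J$ are real analytic on it. Hence any one rank lower bound or nonvanishing condition holds almost everywhere if it holds at one parameter. We use countably many such conditions, and may choose a different parameter for each.

Set $B=0$ and all denominators equal to one. Keep only one edge $i\to j$ of one component $h$, at one lag $l$, with weight one. Let $\mathcal T$ be the set of times at which $\gamma_h$ and $\tilde\gamma_h$ differ. The $(i,i)$ block of $C(\gamma)-C(\tilde\gamma)$ is zero, and its $(j,i)$ block $Y$ has entries
$$Y_{nn'}=\sum_{t\in\mathcal T}\pm f_j[mn-t]\,f_i[mn'-t+l].$$
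The whole difference therefore has rank at least $2\operatorname{rank}Y$. Taking $f_i$ and $f_j$ to be suitable pure delays below $m$ selects any one residue class modulo $m$. Each time of $\mathcal T$ in that class then contributes one nonzero entry, in its own row and column.

For (R1), first take histories that vanish outside $I_n$. Choose the component and residue class with the most differences. At most $P$ of the corresponding entries fall outside the window, so
$$\operatorname{rank}(C_n(\gamma)-C_n(\tilde\gamma))\ge2\Delta_n(\gamma,\tilde\gamma)/(mH)-2P.$$
There are countably many such pairs. By (F2), passing to arbitrary histories lowers the rank by at most $2s$. This proves (R1).

Condition (R2) also concerns countably many pairs. One difference gives $\operatorname{rank}Y=1$. If the differences involve two components, keep one edge of each, with four distinct endpoints. The two resulting blocks give rank at least four.

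Suppose instead that at least two differences lie in a single component. If two share a residue class, pure delays give $\operatorname{rank}Y\ge2$. Otherwise choose $t_1,t_2\in\mathcal T$ and set $f_j=z^{k_1}+z^{k_2}$, where
$$0\le k_1,k_2<2m,\qquad m\mid t_1+k_1,\qquad m\mid t_2+k_2,\qquad t_1+k_1\ne t_2+k_2.$$
Choose $f_i$ in the same way for $t_1-l$ and $t_2-l$. Then $Y$ has exactly two nonzero entries, in distinct rows and columns. This proves (R2).

For (R3), the first alternative in (P2) allows $M_{hh}[1]\ne0$. Under the second, keep only the edge $i\to j$ and $B_{ii}=z/2$. Then $M_{hh}=0$, and $R_{hh}[1]$ and $R_{hh}[2]$ are nonzero. For a path in (P3), keep only that path and the entries at its ends, with small weights. Then $M_{kh}$ or $R_{kh}$ is nonzero.

**Part 2.** Being revealing amounts to the nonvanishing of a determinant, some leading coefficients and some resultants. All are polynomials in the parameters, so one example suffices. Take
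$$L=\Omega\operatorname{diag}(l_k)\Omega^\top,\qquad l_k=1-\mu_kz^P,$$
with distinct $\mu_k\in(0,1)$ and an orthogonal matrix $\Omega$ without zero entries. Then
$$p=\Omega\operatorname{diag}\Big(\prod_{j\ne k}l_j\Big)\Omega^\top u_h.$$
The $l_k$ are pairwise coprime. For generic $u_h$, partial fractions give the required linear independence, and each $p_i$ has degree $(N-1)P$.

With $v_h=z^Pv$ for a constant vector $v$,
$$q=\Omega\operatorname{diag}\Big(\prod_{j\ne k}l_j\,(z^P-\mu_j)\Big)\Omega^\top v.$$
At any complex $z$, at most one of the factors $l_j(z^P-\mu_j)$ vanishes. Hence no row of the matrix multiplying $v$ vanishes. For generic $v$, each $q_i$ is therefore nonzero at the finitely many roots of $\tilde\delta p_i$. ∎

## S6 Proof of Theorem 2

**Part 1.** We follow Doob's (1949) martingale argument. The process $(\gamma,\epsilon)$ is mixing and $\eta$ is ergodic, so $y$ is ergodic. Its law is thus almost surely a measurable function of its path.

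Given two of the models with the same law, order them so that $m'H'\le mH$. Theorem 1 shows that they have the same $m$, $H$ and networks. These take countably many values, and the corresponding sets of laws are disjoint and analytic. By Lusin's separation theorem, the value is a Borel function of the law, and hence of the path. The martingale convergence theorem gives the claim.

**Part 2.** Cumulants of $y$ of order at least three do not depend on the noise. They are rational functions of the other parameters, with denominators that do not vanish on the admissible set. To see this, note that the moments $\mathbb E[1\{\gamma_t=r\}X_t^{\otimes j}]$ solve, recursively in $j$, linear fixed-point equations of spectral radius below one. Moments at several times follow from the state recursion. By Hilbert's basis theorem, there is a finite list $c(\vartheta)$ of these cumulants whose equality implies equality of them all.

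Suppose $c(\vartheta')=c(\vartheta)$. Add to each noise-free recording independent Gaussian noise with the covariance of the other. All cumulants now agree. The laws agree too, since the moment generating functions are finite. By Theorem 1, $\vartheta'$ has the true networks.

The sample version $\hat c$ has error $O_{\mathbb P}(T^{-1/2})$. Indeed, given $\gamma$, the recording is Gaussian with uniformly summable covariances. By Isserlis' formula, each sample moment has conditional variance $O(1/T)$. Its conditional mean also has variance $O(1/T)$, because $C(\gamma)$ depends exponentially weakly on distant coordinates and the chains mix geometrically.

Among all $\vartheta'\in\Theta$ with $\|c(\vartheta')-\hat c\|\le T^{-1/4}$, choose one with the fewest edges, summed over regimes. With probability tending to one, the true parameter is a candidate. By compactness, every candidate is then close to a parameter with the true value of $c$. Nonzero coefficients remain nonzero nearby, so the networks of every candidate contain the true networks, up to relabeling. The sparsest candidate therefore has exactly the true networks. ∎

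## References

Bae, S., Oprescu, M., Park, D. K., Yoo, S., and Cha, J. (2026). Latent-space causal discovery from indirect neuroimaging observations. arXiv:2602.09034.

Balsells-Rodas, C., Matsui, T., Mediano, P. A. M., Wang, Y., and Li, Y. (2026). On the identifiability of regime-switching models with multi-lag dependencies. arXiv:2601.03325.

Balsells-Rodas, C., Wang, Y., and Li, Y. (2024). On the identifiability of switching dynamical systems. *International Conference on Machine Learning*.

Barnett, L. and Seth, A. K. (2017). Detectability of Granger causality for subsampled continuous-time neurophysiological processes. *Journal of Neuroscience Methods*, 275.

David, O., et al. (2008). Identifying neural drivers with functional MRI: an electrophysiological validation. *PLoS Biology*, 6.

Doob, J. L. (1949). Application of the theory of martingales. In *Le Calcul des Probabilités et ses Applications*. CNRS.

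Fales, K. R., Song, H., and Lazar, N. A. (2026). An MCMC-based method for dynamic causal modeling of effective connectivity in functional MRI. arXiv:2605.14056.

Friston, K. J., Harrison, L., and Penny, W. (2003). Dynamic causal modelling. *NeuroImage*, 19.

Gong, M., Zhang, K., Schölkopf, B., Tao, D., and Geiger, P. (2015). Discovering temporal causal relations from subsampled data. *International Conference on Machine Learning*.

Huang, B., Zhang, K., Gong, M., and Glymour, C. (2019). Causal discovery and forecasting in nonstationary environments with state-space models. *International Conference on Machine Learning*.

Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra and its Applications*, 18.

Moore, E. F. (1962). Machine models of self-reproduction. *Proceedings of Symposia in Applied Mathematics*, 14.

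Seth, A. K., Chorley, P., and Barnett, L. (2013). Granger causality analysis of fMRI BOLD signals is invariant to hemodynamic convolution but not downsampling. *NeuroImage*, 65.

Solo, V. (2016). State-space analysis of Granger–Geweke causality measures with application to fMRI. *Neural Computation*, 28.

Tank, A., Fox, E. B., and Shojaie, A. (2019). Identifiability and estimation of structural vector autoregressive models for subsampled and mixed-frequency time series. *Biometrika*, 106.

Teicher, H. (1961). Identifiability of mixtures. *Annals of Mathematical Statistics*, 32.

Wang, Y. and Qiao, C. (2026). Identifiable signed causal learning via latent stochastic differential equations for inferring brain dynamic effective connectivity. arXiv:2611.02876.

Zhang, W., Cribben, I., Petrone, S., and Guindani, M. (2021). Bayesian time-varying tensor vector autoregressive models for dynamic effective connectivity. arXiv:2106.14083.
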